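\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath, amssymb, enumitem, fullpage, times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{back}[thm]{Background}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\BS}{BS}

\title{Presentability by products in cohomological dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De la Harpe and Kotschick determined which finitely presented groups of virtual cohomological dimension at most two are presentable by products, using structure theorems of Bieri. We give a direct proof, valid for finitely generated groups. Its only deep ingredient is Stallings' theorem on groups of cohomological dimension one. The main step is an elementary argument with cycles in a Cayley graph, showing that non-trivial central elements have infinite order in the abelianization.
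\end{abstract}

\maketitle

\section{Motivation}
\label{sectionMotivation}

Which closed oriented manifolds receive a map of non-zero degree from a non-trivial product? For rationally essential manifolds, Kotschick and L\"oh \cite[Theorem 1.4]{KoL--09} found a necessary condition: the fundamental group must have the following property.

\begin{defn}
A group $\Gamma$ is \textbf{presentable by a product} if it has infinite subgroups $\Gamma_1,\Gamma_2$ which centralize each other and for which $\Gamma_1\Gamma_2$ has finite index in $\Gamma$.
\end{defn}

The two subgroups may overlap, so that $\Z$ is an example. Another is the product $F_k\times F_l$ of free groups of ranks $k,l\ge1$. Up to finite index, there are no others in dimension at most two.

\begin{thm}
\label{t:main}
Let $\Gamma$ be an infinite finitely generated group whose virtual cohomological dimension is at most $2$. The following are equivalent:
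\begin{enumerate}[noitemsep,label=(\roman*)]
\item $\Gamma$ is presentable by a product;
\item some subgroup of finite index in $\Gamma$ is isomorphic to $\Z$, or to $F_k\times F_l$ with $k,l\ge1$.
\end{enumerate}
\end{thm}

For finitely presented groups, this is the classification of de la Harpe and Kotschick \cite[Theorem 4.2]{HaK--14}, on which they base their results on groups of positive deficiency and on three-manifolds with boundary. They derive it from Corollaries 8.6, 8.7 and 8.9 of Bieri's notes \cite{Bie--81}, which go back to \cite{Bie--76}.

The hard case is that of a group with a central element $z\ne1$. The arguments we know of show that $\Gamma/\langle z\rangle$ is virtually free, or that $\Gamma$ acts on a tree with cyclic stabilizers. Besides Bieri's work, see the more general theorems of Kropholler \cite{Kro--90} and Margolis \cite{Mar--19}; the former already covers finitely generated groups. Since $\Gamma/\langle z\rangle$ may have torsion, this approach calls for splittings over finite subgroups together with an accessibility argument, or for the Almost Stability Theorem \cite{DiD--89,Dic--18}.

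We avoid that theory by proving only the following, which turns out to be enough.

\begin{thm}
\label{t:central}
Let $\Gamma$ be a finitely generated group with $\cd(\Gamma)\le2$, and let $z\ne1$ be central in $\Gamma$. There is a homomorphism $\varphi\colon\Gamma\longrightarrow\Z$ with $\varphi(z)\ne0$.
\end{thm}

The statement is a consequence of Bieri's results; our contribution is the proof. The obstruction to the existence of $\varphi$ lies in $H^2(\Gamma/\langle z\rangle,\Q)$. A single projective module shows both that $\Gamma/\langle z\rangle$ is hyperbolic, so that its rational cohomology vanishes in high degrees, and that this cohomology is periodic from degree $2$ on. Hence the obstruction is zero.

Several ideas are borrowed. The property established in Lemma~\ref{l:bottleneck} is a form of Manning's bottleneck property \cite{Man--05}. The closest precedent we know for that lemma is Margolis' use of this property to characterize spaces of coarse cohomological dimension one \cite[Theorem 10.2]{Mar--24}. Projectivity of the module of cycles was used to control fillings by Gersten \cite{Ger--96}, and the complex in Lemma~\ref{l:vanishing} is due to Rips. None of these results is assumed below.

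\subsection*{Overview}
Section~\ref{sectionProducts} reduces Theorem~\ref{t:main} to Theorem~\ref{t:central}, and Section~\ref{sectionCentral} proves the latter. Section~\ref{sectionApplications} has two short applications. Rips' classical contractibility argument is recalled in the appendix.

\section{Commuting subgroups in dimension two}
\label{sectionProducts}

\begin{back}
We use the basic properties of cohomological dimension \cite[Section VIII.2]{Bro--82}. It does not increase on passing to a subgroup, and groups of finite cohomological dimension are torsion-free. Beyond textbook homological algebra, we need only \textbf{Stallings' theorem} \cite{Sta--68}: a finitely generated group $H$ with $\cd(H)\le1$ is free.
\end{back}

\begin{lem}
\label{l:free}
If $\cd(H\times\Z)\le2$, then $\cd(H)\le1$. In particular, if $H$ is finitely generated, it is free.
\end{lem}

\begin{proof}
Let $M$ be an $H$-module, and let the factor $\Z$ act trivially on it. The K\"unneth formula gives
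\[
0=H^3(H\times\Z,M)\cong H^3(H,M)\oplus H^2(H,M).
\]
Thus $H^2(H,M)=0$ for every $M$, which means that $\cd(H)\le1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:main}, assuming Theorem \ref{t:central}}]
Clearly (ii) implies (i). Assume (i). Intersect $\Gamma_1$ and $\Gamma_2$ with a finite index subgroup of cohomological dimension at most $2$, and replace $\Gamma$ by the product of the two intersections, which has finite index. Now $\Gamma=\Gamma_1\Gamma_2$ is finitely generated and $\cd(\Gamma)\le2$.

Suppose that $\Gamma_1\cap\Gamma_2=\{1\}$. Then $\Gamma=\Gamma_1\times\Gamma_2$. Each factor is finitely generated and contains a copy of $\Z$, so both are free by Lemma~\ref{l:free}.

Otherwise, choose $z\ne1$ in $\Gamma_1\cap\Gamma_2$. It is central in $\Gamma$. Let $H$ be the kernel of a homomorphism $\varphi$ as in Theorem~\ref{t:central}. The subgroup
\[
\varphi^{-1}\big(\varphi(z)\Z\big)=H\times\langle z\rangle
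\]
has finite index in $\Gamma$. Hence it is finitely generated, and so is its quotient $H$. By Lemma~\ref{l:free}, $H$ is free, possibly trivial, and (ii) follows.
\end{proof}

\begin{rem}
Some form of Stallings' theorem is unavoidable. If $H\ne\{1\}$ is finitely presented with $\cd(H)\le1$, then Theorem~\ref{t:main}, applied to $H\times\Z$, shows that $H$ is virtually free.
\end{rem}

\section{Central elements}
\label{sectionCentral}

Let $\Gamma$ and $z$ be as in Theorem~\ref{t:central}, so that $z$ has infinite order, and set $\Lambda=\Gamma/\langle z\rangle$. Choose a finite generating set $S$ of $\Gamma$ \emph{containing $z$}. Let $X$ be the Cayley graph of $\Gamma$, with an edge $(g,s)$ from $g$ to $gs$ for each $g\in\Gamma$ and $s\in S$. Let $Y=\langle z\rangle\backslash X$ be the corresponding Cayley graph of $\Lambda$, with loops and multiple edges retained, and let $d$ be its graph metric. At each vertex $x$ of $Y$ there is a loop $\ell_x=(x,z)$.

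All chains have rational coefficients. The projection $\pi\colon C_i(X)\longrightarrow C_i(Y)$ is onto, with kernel $(z-1)C_i(X)$. With $Z_1$ denoting cycles and $\varepsilon$ the augmentation, the sequence
\[
0\longrightarrow Z_1(X)\longrightarrow C_1(X)\overset{\partial}{\longrightarrow}C_0(X)=\Q\Gamma\overset{\varepsilon}{\longrightarrow}\Q\longrightarrow0
\]
is exact, and the $\Q\Gamma$-modules $C_i(X)$ are free. Since $\cd(\Gamma)\le2$, the module $Z_1(X)$ is projective. We study its image
\[
R=\pi\big(Z_1(X)\big)\subset Z_1(Y).
\]

\begin{lem}
\label{l:winding}
\leavevmode
\begin{enumerate}[noitemsep,label=(\arabic*)]
\item The $\Q\Lambda$-module $R$ is projective.
\item There is a $\Lambda$-invariant linear form $w\colon Z_1(Y)\longrightarrow\Q$ with kernel $R$, such that $w(\ell_x)=1$ for all $x\in\Lambda$. In particular, $\ell_x\notin R$ and $\ell_y-\ell_x\in R$ for all $x,y\in\Lambda$.
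\end{enumerate}
\end{lem}

\begin{proof}
Multiplication by $z-1$ is injective on $\Q\Gamma$, because $z$ has infinite order.

(1) By this injectivity, if $(z-1)c$ is a $1$-cycle of $X$, then so is $c$. Hence
\[
R\cong Z_1(X)/(z-1)Z_1(X)=\Q\Lambda\otimes_{\Q\Gamma}Z_1(X),
\]
and this module is projective.

(2) Lift $c\in Z_1(Y)$ to a chain $\tilde c\in C_1(X)$. Then $\partial\tilde c=(z-1)u$ for a unique $u\in\Q\Gamma$, and we set $w(c)=\varepsilon(u)$. Another choice of lift changes $u$ by a boundary, so $w$ is well defined. It is linear, and it is invariant because $z$ is central. It vanishes on $R$, and $w(\ell_x)=1$ because $\partial(g,z)=(z-1)g$. Finally, if $w(c)=0$, then $u=\partial c'$ for some $c'\in C_1(X)$. In that case $\tilde c-(z-1)c'$ is a cycle lifting $c$, so that $c\in R$.
\end{proof}

The next lemma is the heart of the proof. One may picture the loops $\ell_x$ and $\ell_y$ as the ends of a tube, which projectivity allows us to choose independently of a path from $x$ to $y$. The tube therefore stays near every such path. It cannot have a gap, for then $\ell_x$ alone would bound.

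\begin{lem}
\label{l:bottleneck}
There is an integer $L\ge1$ with the following property. If $m$ is a vertex on a geodesic of $Y$ from $x$ to $y$, then every path from $x$ to $y$ has a vertex at distance at most $L$ from $m$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:winding}, there are a free $\Q\Lambda$-module $F$, with basis $\Sigma$ say, and module maps $i\colon R\longrightarrow F$ and $p\colon F\longrightarrow R$ with $p\circ i=\mathrm{id}$. For $x,y\in\Lambda$, define
\[
T(x,y)=i(\ell_y-\ell_x)\in F.
\]
The vector spaces $F$ and $C_1(Y)$ have bases consisting of the elements $x\sigma$, with $\sigma\in\Sigma$, and of the edges $(x,s)$, respectively. The \textbf{support} of a vector in either space is the set of those $x\in\Lambda$ which occur in its expansion.

Write $\bar s$ for the image of $s\in S$ in $\Lambda$. The vectors $T(1,\bar s)$ lie in the submodule $F_0$ generated by some finite set $\Sigma_0\subset\Sigma$. Choose an integer $K\ge1$ such that the ball of radius $K$ around $1$ contains the supports of $T(1,\bar s)$ and of $p(\sigma)$, for all $s\in S$ and $\sigma\in\Sigma_0$. Along any path from $x$ to $y$, we can write $T(x,y)$ as a telescoping sum of terms $\pm vT(1,\bar s)$, with $v$ a vertex of the path. Thus $T(x,y)\in F_0$, and we have:
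\begin{enumerate}[noitemsep,label=(\alph*)]
\item the support of $T(x,y)$ lies within distance $K$ of the vertex set of \emph{every} path from $x$ to $y$;
\item for $a\in F_0$, the support of $p(a)$ lies within distance $K$ of the support of $a$.
\end{enumerate}

We claim that $L=4K$ works. Suppose that all vertices of some path from $x$ to $y$ are at distance more than $4K$ from $m$. Set $n=d(x,m)$, so that $0<n<d(x,y)$. Let $u$ be in the support of $T(x,y)$. Applied to this path, (a) gives $d(u,m)>3K$. Applied to the geodesic, it gives a vertex $v$ of the geodesic with $d(u,v)\le K$. Then $|d(x,v)-n|=d(v,m)>2K$, and therefore
\[
|d(x,u)-n|>K.
\]
Consequently $T(x,y)=T^-+T^+$, where $T^-\in F_0$ is supported in $\{d(x,\cdot)<n-K\}$ and $T^+\in F_0$ in $\{d(x,\cdot)>n+K\}$. By (b), the chains $p(T^-)$ and $p(T^+)$ are supported in the disjoint sets $\{d(x,\cdot)<n\}$ and $\{d(x,\cdot)>n\}$. Their sum is $\ell_y-\ell_x$, with $x$ in the first set and $y$ in the second. Hence $\ell_x=-p(T^-)\in R$, contradicting Lemma~\ref{l:winding}.
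\end{proof}

In particular, geodesic triangles in $Y$ are uniformly thin, i.e.\ $\Lambda$ is hyperbolic. The following is a standard consequence.

\begin{lem}
\label{l:vanishing}
We have $H^n(\Lambda,\Q)=0$ for all sufficiently large $n$.
\end{lem}

\begin{proof}
Let $P$ be the Rips complex, whose simplices are the non-empty subsets of $\Lambda$ of diameter at most $4L$. It is contractible by Proposition~\ref{p:Rips}. It is finite-dimensional, since the balls of radius $4L$ all have the same finite cardinality, and $\Lambda$ acts on it with finite stabilizers of simplices. Its rational chain modules are thus direct sums of modules induced from finite subgroups, and are projective by Maschke's theorem. They form a projective resolution of $\Q$ over $\Q\Lambda$ of finite length.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:central}}]
We apply $\Ext^*_{\Q\Lambda}(-,\Q)$ to the exact sequences
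\begin{gather}
\label{e:one}
0\longrightarrow R\longrightarrow Z_1(Y)\overset{w}{\longrightarrow}\Q\longrightarrow0,\\
\label{e:two}
0\longrightarrow Z_1(Y)\longrightarrow C_1(Y)\longrightarrow C_0(Y)\longrightarrow\Q\longrightarrow0.
\end{gather}
As $R$, $C_1(Y)$ and $C_0(Y)$ are projective, we obtain
\[
H^n(\Lambda,\Q)\cong\Ext^n_{\Q\Lambda}(Z_1(Y),\Q)\cong H^{n+2}(\Lambda,\Q)\qquad\text{for all }n\ge2.
\]
With Lemma~\ref{l:vanishing}, this gives $H^2(\Lambda,\Q)=0$. By \eqref{e:two}, that group is the cokernel of the restriction map
\[
\Hom_{\Q\Lambda}(C_1(Y),\Q)\longrightarrow\Hom_{\Q\Lambda}(Z_1(Y),\Q).
\]
So $w$ extends to an invariant linear form $\omega$ on $C_1(Y)$.

For $g\in\Gamma$, set $\varphi(g)=\omega(\pi(c_g))$, where $c_g$ is a path in $X$ from $1$ to $g$. This is independent of the path, since $\omega$ vanishes on $R$. It is a homomorphism $\Gamma\longrightarrow\Q$, since $c_g+gc_h$ is a path from $1$ to $gh$ and $\omega$ is invariant. Moreover $\varphi(z)=w(\ell_1)=1$. Multiplying by a common denominator of the numbers $\varphi(s)$, $s\in S$, we make $\varphi$ integer-valued.
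\end{proof}

\begin{exe}
Two examples show what the ingredients are needed for.
\begin{enumerate}[noitemsep,label=(\arabic*)]
\item For the trefoil group $\langle a,b\mid a^2=b^3\rangle$ and $z=a^2$, the quotient $\Lambda=\Z/2\ast\Z/3$ has torsion, and $\varphi(z)$ is always divisible by $6$. Rational coefficients are what makes the torsion harmless.
\item Let $\Gamma$ be the fundamental group of the unit tangent bundle of a closed oriented hyperbolic surface, and $z$ the class of the fibre. Here $\cd(\Gamma)=3$ and $\Lambda$ is hyperbolic, but $z$ has finite order in the abelianization. Thus hyperbolicity without periodicity would not suffice.
\end{enumerate}
\end{exe}

\section{Two applications}
\label{sectionApplications}

\subsection{Groups which need not be finitely generated}
We recover the two-dimensional case of a theorem of Bieri \cite[Theorem 8.8]{Bie--81}.

\begin{prop}
If $\cd(\Gamma)\le2$ and $\Gamma$ has non-trivial centre, then $[\Gamma,\Gamma]$ is free.
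\end{prop}

\begin{proof}
Let $z\ne1$ be central. An expression of $z^n$, $n\ne0$, as a product of commutators would hold in a finitely generated subgroup containing $z$, contrary to Theorem~\ref{t:central}. So $\Gamma$ contains $[\Gamma,\Gamma]\times\langle z\rangle$, and $\cd([\Gamma,\Gamma])\le1$ by Lemma~\ref{l:free}. By Swan's extension of Stallings' theorem \cite{Swa--69}, every group of cohomological dimension at most one is free.
\end{proof}

\subsection{Baumslag-Solitar groups}
The next statement is \cite[Theorem 6.1]{HaK--14}.

\begin{prop}
Let $m,n$ be non-zero integers. The equality $|m|=|n|$ is necessary and sufficient for $\BS(m,n)=\langle s,t\mid ts^mt^{-1}=s^n\rangle$ to be presentable by a product.
\end{prop}

\begin{proof}
If $|m|=|n|$, the infinite cyclic subgroup $\langle s^m\rangle$ is normal. It and its centralizer, which has index at most $2$, give a presentation by a product.

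Conversely, $\BS(m,n)$ is an HNN-extension of $\Z$, so it has cohomological dimension at most $2$. If it is presentable by a product, it is virtually $\Z$ or $F_k\times F_l$ by Theorem~\ref{t:main}. In such a group the stable word length $\tau(g)=\lim_{j\to\infty}|g^j|/j$ is positive on elements of infinite order. The defining relation gives $|m|\,\tau(s)=|n|\,\tau(s)$, whence $|m|=|n|$.
\end{proof}

\appendix

\section{Contractibility of the Rips complex\\ (after E.~Rips)}

The argument below is the usual one for hyperbolic spaces \cite[Section III.$\Gamma$.3]{BrH--99}, adapted to the constants at hand.

\begin{prop}
\label{p:Rips}
Let $Y$ be a connected graph satisfying the conclusion of Lemma~\ref{l:bottleneck}. The simplicial complex $P$ whose simplices are the non-empty finite sets of vertices of diameter at most $4L$ is contractible.
\end{prop}

\begin{proof}
Fix a vertex $o$ and write $|v|=d(o,v)$. By Whitehead's theorem, it is enough to show that, for each finite non-empty set $V$ of vertices, the subcomplex $P_V$ spanned by $V$ contracts in $P$. We use induction on $\sum_{v\in V}|v|$.

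Choose $x\in V$ with $|x|$ maximal. If $|x|\le2L$, then $V$ is a simplex. Otherwise, let $x'$ be the vertex at distance $2L$ from $x$ on some geodesic from $x$ to $o$.

Let $y\in V$ satisfy $d(x,y)\le4L$. Follow a geodesic from $x$ to $y$, and then one from $y$ to $o$. By hypothesis, this path has a vertex $u$ with $d(u,x')\le L$. If $u$ is on the first geodesic, then $d(x,u)\ge L$, so $d(u,y)\le3L$. If $u$ is on the second, then $|u|\ge|x|-3L\ge|y|-3L$, so $d(u,y)=|y|-|u|\le3L$. In both cases $d(x',y)\le4L$.

It follows that $\sigma\cup\{x'\}$ is a simplex for every simplex $\sigma$ of $P_V$ containing $x$. Moving $x$ linearly to $x'$ therefore deforms $P_V$, inside $P$, into the subcomplex spanned by $(V\smallsetminus\{x\})\cup\{x'\}$. Since $|x'|<|x|$, the induction hypothesis applies.
\end{proof}

\begin{thebibliography}{DiD--89}

\bibitem[Bie--76]{Bie--76} R.~Bieri, \emph{Normal subgroups in duality groups and in groups of cohomological dimension $2$}, J. Pure Appl. Algebra \textbf{7} (1976), 35--51.

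\bibitem[Bie--81]{Bie--81} R.~Bieri, \emph{Homological dimension of discrete groups}, 2nd edition, Queen Mary College Mathematics Notes, 1981.

\bibitem[BrH--99]{BrH--99} M.R.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Bro--82]{Bro--82} K.S.~Brown, \emph{Cohomology of groups}, Springer, 1982.

\bibitem[Dic--18]{Dic--18} W.~Dicks, \emph{An improved proof of the Almost Stability Theorem}, arXiv:1811.00913.

\bibitem[DiD--89]{DiD--89} W.~Dicks and M.J.~Dunwoody, \emph{Groups acting on graphs}, Cambridge Univ. Press, 1989.

\bibitem[Ger--96]{Ger--96} S.M.~Gersten, \emph{Subgroups of word hyperbolic groups in dimension $2$}, J. London Math. Soc. \textbf{54} (1996), 261--283.

\bibitem[HaK--14]{HaK--14} P.~de la Harpe and D.~Kotschick, \emph{Presentability by products for some classes of groups}, arXiv:1409.7268, version of April 2016.

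\bibitem[KoL--09]{KoL--09} D.~Kotschick and C.~L\"oh, \emph{Fundamental classes not representable by products}, J. London Math. Soc. \textbf{79} (2009), 545--561.

\bibitem[Kro--90]{Kro--90} P.H.~Kropholler, \emph{Baumslag-Solitar groups and some other groups of cohomological dimension two}, Comment. Math. Helv. \textbf{65} (1990), 547--558.

\bibitem[Man--05]{Man--05} J.F.~Manning, \emph{Geometry of pseudocharacters}, Geom. Topol. \textbf{9} (2005), 1147--1185.

\bibitem[Mar--19]{Mar--19} A.~Margolis, \emph{Groups of cohomological codimension one}, arXiv:1908.08826.

\bibitem[Mar--24]{Mar--24} A.~Margolis, \emph{Coarse homological invariants of metric spaces}, arXiv:2411.04745.

\bibitem[Sta--68]{Sta--68} J.R.~Stallings, \emph{On torsion-free groups with infinitely many ends}, Ann. of Math. \textbf{88} (1968), 312--334.

\bibitem[Swa--69]{Swa--69} R.G.~Swan, \emph{Groups of cohomological dimension one}, J. Algebra \textbf{12} (1969), 585--610.

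\end{thebibliography}

\end{document}
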